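# Monotonicity and convexity at all densities for the simple equation of the Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb's simple equation determines the density $\rho$ of a Bose gas as a function of its energy per particle $e$. Carlen, Jauslin and Lieb conjectured that $\rho(e)$ is strictly increasing and that $\rho e(\rho)$ is convex. They proved the first statement for small and for large $e$, and the second for small $e$. We prove both at every density, for every non-negative radial potential in $L^1(\mathbb R^3)\cap L^s(\mathbb R^3)$, $s>3/2$. The equation therefore has exactly one physical solution at each density, and the compressibility it predicts is positive. We also show that $e(\rho)$ is real analytic, and that monotonicity and convexity persist for the hard core.

## 1. Introduction

This paper concerns the system

$$(-\Delta+4e+v)u=v+2e\rho\,u*u,\qquad \frac{2e}{\rho}=\int(1-u)v\,dx \tag{1.1}$$

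on $\mathbb R^3$. Lieb [Li63] derived it as an approximation for the ground state of a Bose gas with pair potential $v$, density $\rho$ and energy per particle $e$. The function $1-u$ plays the role of a pair correlation function. We assume throughout that

$$v\geq0\ \text{ is radial and non-zero},\qquad v\in L^1(\mathbb R^3)\cap L^s(\mathbb R^3)\ \text{ for some } s>\tfrac32 . \tag{1.2}$$

Without loss of generality, $s\le2$.

We use the existence theorem of Carlen, Jauslin and Lieb [CJL20, Theorems 1.1 and 1.3]. *There is a continuous function $\rho(e)$ on $(0,\infty)$, tending to $0$ at $0$ and to $\infty$ at $\infty$, such that (1.1) has exactly one integrable solution with $0\le u\le1$ when $\rho=\rho(e)$, and none otherwise.* This solution is radial and satisfies $\int u=1/\rho$.

In physics it is the density that is prescribed, so one needs to invert $\rho(e)$. One also expects the energy density $\rho e(\rho)$ to be convex, since this says that the pressure rises under compression. Both properties were conjectured in [CJL20]. The best previous results are those of [CJL21]. For radial $v\geq0$ with $(1+|x|^4)v\in L^1\cap L^2$, that paper gives monotonicity when

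$$e<\frac{\sqrt2\,\pi^3}{\|v\|_1^2}\qquad\text{or}\qquad e>\frac{8\|v\|_2^4}{\pi^4}.$$

It gives convexity in the first range if also $(1+|x|^3)v\in L^8$. The remaining cases are listed as open in [J23, Section 8.2]. Bahri and Jauslin [BJ26] recently constructed the solution for a hard core. They leave the invertibility of $\rho(e)$ open there, noting that the small-$e$ range above disappears in the hard-core limit.

The approach of [CJL21] rests on the operator $\mathfrak K_e=(-\Delta+v+4e(1-P))^{-1}$, where $P$ is convolution with $\rho u$, and on the formula

$$\frac e\rho\frac{d\rho}{de}=\frac{1-\rho\int(\mathfrak K_ev)(2u-\rho u*u)\,dx}{1-\rho^2\int(\mathfrak K_ev)\,u*u\,dx}. \tag{1.3}$$

It is observed there that the numerator would be positive if $2u\geq\rho u*u$, and evidence is given for this inequality. We will see that the inequality can fail. We keep the function $\mathfrak K_ev$ and compare it with $u$ in another way.

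### 1.1. Main results

**Theorem 1.1 (Monotonicity).** *Assume (1.2). Then $\rho(e)$ is real analytic on $(0,\infty)$, and for every $e>0$,*

$$\frac{d\rho}{de}\ \geq\ \frac{5\rho^2}{32e^2}\int\big(|\nabla u|^2+2v(1-u)^2\big)\,dx\ >\ 0. \tag{1.4}$$

*Hence for each $\rho>0$, exactly one pair $(e,u)$ with $e>0$, $u\in L^1$ and $0\le u\le1$ solves (1.1). The function $e(\rho)$ is real analytic and strictly increasing.*

**Theorem 1.2 (Convexity).** *Assume (1.2). Then, for all $e>0$ and all $\rho>0$ respectively,*

$$\frac{d^2}{de^2}\frac1{\rho(e)}>0\qquad\text{and}\qquad\frac{d^2}{d\rho^2}\big(\rho e(\rho)\big)>0 .$$

The hard-core equation of [BJ26] is

$$(-\Delta+4e)u=2e\rho\,u*u\ \text{ for }|x|>1,\qquad u=1\ \text{ for }|x|\le1,\qquad\int u=\frac1\rho .$$

That preprint shows that for each $e>0$ there is a unique solution $(u,\rho_{\rm hc}(e))$ with $0\le u\le1$. It also shows that $\rho_{\rm hc}(e)$ is the limit, as $N\to\infty$, of the densities $\rho(e)$ for $v=N\mathbf 1_{\{|x|\le1\}}$ [BJ26, Lemma 8 and Theorem 3(i)]. We use these facts only in the next statement.

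**Corollary 1.3 (Hard core).** *The function $\rho_{\rm hc}$ is continuous and strictly increasing on $(0,\infty)$. If $e_{\rm hc}$ denotes its inverse, then $\rho e_{\rm hc}(\rho)$ is convex.*

**Proposition 1.4.** *Let $e=\frac14$ and $v=\mathbf 1_{\{\ell<|x|<\ell+1\}}$. For large $\ell$, one has $2u(0)<\rho\,u*u(0)$.*

**Remark 1.5.** The formula of [CJL21] for the uncondensed fraction $\eta$ is $\rho\int u\,\mathfrak K_ev\,dx$ divided by the numerator in (1.3). The proof of Theorem 1.1 shows that this is finite and positive at every density. We make no claim that $\eta\le1$. Our proofs use radial symmetry and the dimension, so non-radial potentials and other dimensions are not covered.

### 1.2. Tools for the proofs: a comparison inequality and a variance bound

Fix the energy $e_0$ at which the theorems are to be proved, and put $\ell=\sqrt{4e_0}$. The system is invariant under

$$(u,v,e,\rho)\mapsto\big(u(\cdot/\ell),\ \ell^{-2}v(\cdot/\ell),\ \ell^{-2}e,\ \ell^{-3}\rho\big),$$

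so we may take $4e_0=1$. Primes will denote derivatives in $\lambda=4e$ at $\lambda=1$. For radial $F$ we write

$$\langle F\rangle=\rho\int F\,dx,\qquad \widetilde F(k)=\rho\widehat F(k)=\langle F\chi_k\rangle,\qquad\chi_k(x)=\frac{\sin|k||x|}{|k||x|},\qquad dm=\frac{dk}{(2\pi)^3\rho}.$$

Thus $F(x)=\int\widetilde F(k)\chi_k(x)\,dm$ if $\widetilde F\in L^1$. Also $\langle F_1F_2\rangle=\int\widetilde F_1\widetilde F_2\,dm$ if $F_1\in L^1$ and $\widetilde F_2\in L^1$. Since the minimum of $\sin t/t$ is $-0.217\ldots$, we have

$$-\tfrac29\le\chi_k\le1. \tag{1.5}$$

Set

$$g=1-u,\quad a=|k|^2,\quad n=1+a,\quad p=\widetilde u,\quad b=1-p,\quad\omega=n-p,\quad S=2\widetilde{vg}.$$

Both $\rho u$ and $2\rho vg$ are probability densities, so $|p|\le1$ and $-\frac29\le S\le S(0)=1$. The Fourier transform of (1.1) reads

$$S=2np-p^2=p(n+\omega),\qquad\omega=\sqrt{n^2-S}\geq\sqrt{2a+a^2}. \tag{1.6}$$

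In particular $p\geq-\frac19$ and $1/\omega\in L^s\cap L^2$. By the Hausdorff–Young inequality, $\widetilde{vF}/\omega\in L^1$ for every bounded $F$. Hence $p\in L^1$.

Let $G=(1-\Delta)^{-1}$ and $K=(1-\Delta+v)^{-1}$. Their kernels are symmetric and satisfy $0\le K\le G$, and $G-K=GvK=KvG$. For bounded functions, $F_1=KF$ is therefore equivalent to $F_1=GF-GvF_1$. Thus (1.1) can be written in either of the forms

$$u=G(vg)+\tfrac12GPu,\qquad g=K\gamma\quad\text{with}\quad\gamma:=1-\tfrac12Pu. \tag{1.7}$$

We define $\psi=\mathfrak K_ev$ by its Neumann series, and put

$$\psi=\sum_{j\geq0}(KP)^jKv,\qquad h=1-\psi,\qquad q=\widetilde\psi,\qquad D=2\langle vh\rangle .$$

The first two assertions of the next lemma are from [CJL21].

**Lemma 1.6.** *We have $0\le\psi\le1$ and $\psi\in L^2$. Moreover $h=KPh$, $h\le g$, $q=\widetilde{vh}/\omega\in L^1$ and $0<D\le1$. If $c$ is a constant and $w$ is radial with $\widetilde w\in L^1$, then*

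$$2\int q\,\Big(\widetilde{v(c-w)}-\omega\widetilde w\Big)\,dm=2\langle v(c-w)\rangle-cD. \tag{1.8}$$

*In particular, $\int p^2q\,dm=1-D$.*

So $D$ is the denominator in (1.3). The main a priori estimate is the following comparison, whose constants do not depend on $v$.

**Lemma 1.7.** *We have $\int p^2\,dm\le\frac23$ and, pointwise, $\gamma\geq\frac23$ and $Ph\geq\frac58D\gamma$.*

We use it as follows. Put

$$\theta=\tfrac58D,\qquad h_1=h-\theta g=K(Ph-\theta\gamma)\geq0,\qquad q_1=q-\theta p,\qquad\Gamma=\frac{2\omega q_1}{D}.$$

Then $\langle vh_1\rangle=\frac3{16}D$ and $2\widetilde{vh_1}=D(\Gamma-\frac58p^2)$. By (1.5),

$$-\tfrac1{12}\le\Gamma-\tfrac58p^2\le\tfrac38. \tag{1.9}$$

The next lemma justifies differentiation without any moment condition on $v$.

**Lemma 1.8.** *Near $\lambda=1$, the density $\rho$ is real analytic in $\lambda$. So is $\rho\widehat u$, both pointwise and as an $L^1$-valued function. The derivatives $p'$ and $p''$ are bounded.*

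Small momenta in the second derivative are controlled by a general fact about bounded densities.

**Lemma 1.9.** *Let $\sigma\le2\rho$ be a probability density on $\mathbb R^3$. Let $1-\varepsilon(k)$ and $V(k)$ be the mean and the variance of $\chi_k$ under $\sigma$. Then*

$$\int W(\varepsilon)\,V\,dm\le\frac13,\qquad\text{where}\quad W(\varepsilon):=\frac{(\frac35-\varepsilon)_+}{2\,\varepsilon^{3/2}}.$$

The theorems are proved in Sections 2 and 3, and the lemmas in Sections 4–7. Section 8 treats the hard core and the shell.

## 2. Monotonicity of $\rho(e)$ – Proof of Theorem 1.1

**1. The derivatives of $\rho$.** For general $\lambda$, with $p=\rho\widehat u$ and $S=\widehat{vg}/\int vg$, we have

$$S=2(1+a/\lambda)p-p^2,\qquad\lambda S=2\,\widehat{v(\rho-\rho u)},\qquad S(0)=1.$$

Put $r=\rho'/\rho$, $r_2=\rho''/\rho$, $y=(\rho u)'/\rho$ and $y_2=(\rho u)''/\rho$, so that $\widetilde y=p'$ and $\widetilde y_2=p''$. Differentiation gives

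$$S'=2\omega p'-2ap,\qquad S+S'=2\widetilde{v(r-y)}, \tag{2.1}$$

$$S''=2\omega p''+4a(p-p')-2p'^2,\qquad2S'+S''=2\widetilde{v(r_2-y_2)}.$$

At $k=0$ we find $2\langle v(r-y)\rangle=1$ and $\langle v(r_2-y_2)\rangle=0$. Applying (1.8) to $(r,y)$ and to $(r_2,y_2)$ yields

$$rD=1-\int q(S-2ap)\,dm,\qquad r_2D=-\int q\,(4bp'-2p'^2)\,dm. \tag{2.2}$$

The first of these identities is (1.3).

**2. The lower bound.** Since $\int qS\,dm=1-2\langle vgh\rangle$, we have $\frac12rD=\langle vgh\rangle+\int apq\,dm$. Now $Gg=g+(1-G)u$, and $1-G$ has symbol $a/n$. Therefore

$$\langle vh\,Gg\rangle=\langle vgh\rangle+\int\frac{ap\,\omega q}{n}\,dm,\qquad\langle vg\,Gg\rangle=\langle vg^2\rangle+\int\frac{ap^2(n+\omega)}{2n}\,dm.$$

Because $Gg\geq0$ and $h\geq\theta g$, it follows that

$$\frac{rD}2=\langle vh\,Gg\rangle+\int\frac{ap^2q}{n}\,dm\ \geq\ \theta\langle vg^2\rangle+\frac\theta2\int ap^2\,dm+\int\frac{ap^2}{2n\omega}\big(\theta\omega^2+2\omega q\big)\,dm.$$

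The last integrand is non-negative, since

$$\theta\omega^2+2\omega q=\theta n^2+2\widetilde{vh_1}\geq\big(\tfrac58-\tfrac1{12}\big)D.$$

Hence $r\geq\frac58\langle|\nabla u|^2+2vg^2\rangle$, which becomes (1.4) when the scaling is undone. The other assertions follow from Lemma 1.8 and the limits of $\rho(e)$ at $0$ and $\infty$. ∎

## 3. Convexity of $\rho e(\rho)$ – Proof of Theorem 1.2

As noted in [CJL21],

$$\frac{d^2}{d\rho^2}(\rho e)=\Big(\frac{\rho}{d\rho/de}\Big)^3\frac{d^2}{de^2}\frac1\rho,$$

so it suffices to show that $(1/\rho)''>0$. We have $\rho(1/\rho)''=2r^2-r_2$. By (2.2) and $q=\theta p+q_1$,

$$\frac\rho4\Big(\frac1\rho\Big)''=\frac{r^2}2+\frac58\int bpp'\,dm+\frac1D\int bq_1p'\,dm-\int\Big(\frac\Gamma{4\omega}+\frac{5p}{16}\Big)p'^2\,dm. \tag{3.1}$$

We bound the second and third terms from below. This will reduce the problem to an algebraic inequality at each $k$.

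Define

$$\xi=g-r+y,\quad f=g-r+Py,\quad\zeta=-\frac{\widetilde{v\xi}}n,\quad\nu=\frac{ap}n,\quad\tau=\frac\omega n,\quad\varepsilon=1-\frac Sn .$$

By (2.1), $S'=-2\widetilde{v\xi}$. Using also $nb=\omega-ap$, we obtain

$$\langle v\xi\rangle=0,\qquad\tau p'=\zeta+\nu,\qquad bp'=\zeta+\nu(1-p'). \tag{3.2}$$

The middle identity is the Fourier transform of $\xi=Gf-Gv\xi$, the constants $1-r$ on the two sides being equal. So $\xi=Kf$.

On bounded functions, define

$$\mathcal B(F_1,F_2)=\langle F_1\,(G-K)F_2\rangle=\langle v\,(KF_1)(GF_2)\rangle .$$

The kernel of $G-K$ is symmetric, non-negative and integrable on $\mathbb R^6$. The form is positive semidefinite, because $\mathcal B(F,F)=\langle v(KF)^2\rangle+\langle(vKF)\,G(vKF)\rangle$. In particular,

$$\mathcal B(f,f)=\langle v\xi^2\rangle+\int n\zeta^2\,dm. \tag{3.3}$$

**1. The second term of (3.1).** By (3.2), $\langle v\xi^2\rangle=\langle v\xi(y-u)\rangle=-\int n\zeta(p'-p)\,dm$. Also $\omega(p'-p)=n\zeta-bp$ and $\omega p'=n\zeta+ap$. Hence

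$$\int bpp'\,dm=\langle v\xi^2\rangle+\int\frac{n^2\zeta^2+abp^2}\omega\,dm. \tag{3.4}$$

Let $\sigma=2\rho\,G(vg)$. This is a probability density with $\int\sigma\chi_k\,dx=1-\varepsilon$, and $\sigma\le2\rho u\le2\rho$ by (1.7). Since $\gamma\geq\frac23$,

$$(G-K)1\le\tfrac32(G-K)\gamma=\tfrac32G(vg).$$

The positivity of the kernel then gives

$$\mathcal B(F,F)\le\langle F^2\,(G-K)1\rangle\le\tfrac34\int\sigma F^2\,dx.$$

As $\mathcal B(1,f)=\langle v\xi\rangle=0$, we have $\zeta(k)=-\mathcal B(\chi_k-c,f)$ for every constant $c$. Taking $c=1-\varepsilon(k)$, the Cauchy–Schwarz inequality gives $\zeta^2\le\frac34V\,\mathcal B(f,f)$. By Lemma 1.9, $\int W(\varepsilon)\zeta^2\,dm\le\frac14\mathcal B(f,f)$. Combining this with (3.3) and (3.4),

$$\frac58\int bpp'\,dm\ \geq\ \int\Big(\frac58\,\frac{n^2\zeta^2+abp^2}\omega+\Big(W(\varepsilon)-\frac n4\Big)\zeta^2\Big)\,dm. \tag{3.5}$$

**2. The third term of (3.1).** Put $h_2=Kh_1$ and $h_3=Kh_2$. The function $1-\theta-h_1$ has transform $q_1$, and $\langle v\xi\rangle=0$. Thus

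$$\int\zeta q_1\,dm=\langle v\xi\,Gh_1\rangle=\mathcal B(h_1,f)=\mathcal B(h_1,K\gamma)-\langle vh_2(r-GPy)\rangle .$$

The operator $G-K$ is symmetric with respect to $\mathcal B$. Writing $K=1-(1-G)-(G-K)$, we get

$$\begin{aligned}\mathcal B(h_1,K\gamma)&=\mathcal B(h_2,\gamma)+\mathcal B\big(\gamma,(1-G)h_1\big)-\mathcal B\big(h_1,(1-G)\gamma\big)\\&=\langle vh_3\,G\gamma\rangle-\int\frac{aS}{2n^2}\,q_1\,dm+\tfrac12\langle vh_2\,G(1-G)Pu\rangle .\end{aligned}$$

Here $aS/(2n^2)=\nu-ap^2/(2n^2)$. With the last identity in (3.2), we arrive at

$$\int bq_1p'\,dm=\big\langle v\,\big(h_3\,G\gamma-h_2(r-\varphi)\big)\big\rangle+\int q_1\Big(\frac{ap^2}{2n^2}-\nu p'\Big)\,dm, \tag{3.6}$$

where $\varphi=GPy+\frac12G(1-G)Pu$.

The transform of $\varphi$ is $pZ/\omega$, where $Z=\zeta+(1+\frac\tau2)\nu$. Set

$$\Psi=|Z|\ \text{ if }\nu Z<0,\qquad\Psi=\tfrac29|Z|\ \text{ otherwise.}$$

Since $\nu$ has the sign of $p$, (1.5) and Lemma 1.7 give

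$$-\varphi(x)\le\Phi:=\int\frac{|p|\Psi}\omega\,dm,\qquad\Phi^2\le\frac23\int\frac{\Psi^2}{\omega^2}\,dm.$$

For $j=1,2,3$,

$$h_j=\int_0^\infty\frac{t^{j-1}}{(j-1)!}\exp\big(-t(1-\Delta+v)\big)(Ph-\theta\gamma)\,dt.$$

The integrand is non-negative by Lemma 1.7, so $h_2^2\le2h_1h_3$ by Cauchy–Schwarz. Consequently

$$h_3\,G\gamma-h_2(r-\varphi)\geq\tfrac23h_3-h_2(r+\Phi)\geq-\tfrac34h_1(r+\Phi)^2.$$

Recall that $\langle vh_1\rangle=\frac3{16}D$. Minimizing in $r$ shows that $\frac12r^2-\frac9{64}(r+\Phi)^2\geq-\frac9{46}\Phi^2$. So (3.6) implies

$$\frac{r^2}2+\frac1D\int bq_1p'\,dm\ \geq\ \int\Big(\frac\Gamma{2\omega}\Big(\frac{ap^2}{2n^2}-\nu p'\Big)-\frac3{23}\frac{\Psi^2}{\omega^2}\Big)\,dm. \tag{3.7}$$

**3. Conclusion.** Insert (3.5) and (3.7) into (3.1). The terms containing $\Gamma$ add up to $\frac\Gamma{4\omega}\big(\frac{ap^2}n-(p'+\nu)^2\big)$. Substitute $p'=(\zeta+\nu)/\tau$ and $ap^2=n^2\nu^2/a$, and use $n\geq1$ in the coefficient of $\Psi^2$. The result is

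$$\frac\rho4\Big(\frac1\rho\Big)''\geq\int\frac Q{4\omega\tau^2}\,dm,$$

where

$$Q=A\zeta^2+B\nu^2-\Gamma\big(\zeta+(1+\tau)\nu\big)^2-\tfrac54p\omega(\zeta+\nu)^2-\tfrac{12}{23}\tau\Psi^2,$$

$$A=\omega^2\big(\tfrac52-\tau\big)+4n\tau^3W(\varepsilon),\qquad B=\frac{\omega^2}a\Big(\frac52b+\frac\Gamma n\Big).$$

**Lemma 3.1.** *Let $a>0$, $-\frac29\le S\le1$ and $\zeta\in\mathbb R$. Put $n=1+a$, $\omega=\sqrt{n^2-S}$ and $p=n-\omega$. Let $\Gamma$ satisfy (1.9), and define the other quantities as above. Then $Q\geq0$, and $Q>0$ if $p\neq0$.*

This is proved in Section 7. Since $p\ne0$ near $k=0$, we conclude that $(1/\rho)''>0$. ∎

## 4. Bounds on $u$ and $\mathfrak K_ev$ – Proof of Lemmas 1.6 and 1.7

*Proof of Lemma 1.6.* Since $Kv+K1=1$ and $P1=1$, induction shows that the partial sums of $\psi$ lie in $[0,1]$. They are dominated by the partial sums of $\sum_j(GP)^jGv$, whose Fourier transforms are bounded by $\|v\|_1/(n-|p|)$. This bound is in $L^2$, because $n-|p|\geq\min(\omega,a+\frac89)$. Hence $\psi\in L^2$.

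The equation $\psi=Kv+KP\psi$ says that $h=KPh$. Equivalently $\psi=G(vh)+GP\psi$, that is, $\omega q=\widetilde{vh}$.

We have $g=\frac12K1+\frac12KPg$ and $h\le\frac12K1+\frac12KPh$. So $\sup(h-g)_+\le\frac12\sup(h-g)_+$, which gives $h\le g$ and $D\le1$. If $D$ were zero, then $vh=0$, so $q=0$ and $h=1$. This would force $v=0$.

The left side of (1.8) equals

$$2\langle v\psi(c-w)\rangle-2\langle vhw\rangle=2\langle v(c-w)\rangle-2c\langle vh\rangle .$$

The last assertion is the case $c=1$, $w=u$. ∎

For Lemma 1.7 we need two moment inequalities, which come from dilating $k$.

**Lemma 4.1.** *We have $\int p_+^3\,dm\le\int bp_+^2\,dm$ and $\int b^{-1}p_+^4\,dm\le2\int p_+^3\,dm$.*

*Proof.* The function $t^{-2}(1-\sin t/t)$ is non-increasing on $(0,\infty)$. This amounts to Cusa's inequality $3\sin t\le t(2+\cos t)$, which holds because

$$\frac d{dt}\Big(t-\frac{3\sin t}{2+\cos t}\Big)=\Big(\frac{1-\cos t}{2+\cos t}\Big)^2.$$

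So $(1-S)/a$ is non-increasing in $|k|$. Since $\omega=a+b$, (1.6) gives

$$\Big(\frac b{|k|}\Big)^2+2|k|\,\frac b{|k|}=2+\frac{1-S}a .$$

It follows that $b/|k|$ is non-increasing, and that $1/b\le C(1+1/|k|)$. In particular, $p(\ell k)\geq p(k)-(\ell-1)b(k)$ for $\ell>1$.

Let $F(p)$ be $p_+^3$ or $p_+^4/(1-p)$. Both are convex and non-decreasing on $(-\infty,1)$. Hence

$$\ell^{-3}\int F(p)\,dm=\int F(p(\ell k))\,dm\geq\int F(p)\,dm-(\ell-1)\int b\,\frac{dF}{dp}\,dm,$$

and all these integrals are finite. Letting $\ell\downarrow1$ gives $3\int F\,dm\le\int b\,\frac{dF}{dp}\,dm$. For the two choices of $F$, these are the stated inequalities. ∎

*Proof of Lemma 1.7.* Put

$$\alpha=\int p^2\,dm,\qquad\beta=\int p^3\,dm=\langle u\,Pu\rangle\geq0,\qquad J=\int\frac{p^2}{2\omega}\,dm.$$

Parseval's formula, with $S=2\omega p+p^2$ and $\omega q=\widetilde{vh}$, gives

$$\int2\omega p^2\,dm=1-\beta-2\langle vg^2\rangle,\quad\int2\omega pq\,dm=D-2\langle vgh\rangle,\quad\int2\omega q^2\,dm=D-2\langle vh^2\rangle. \tag{4.1}$$

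**1.** Since $\omega\geq b$, the first identity gives $2\alpha-\beta\le1$. Lemma 4.1 gives $\beta\le\alpha-\beta$. Therefore $\alpha\le\frac23$. As $|Pu|\le\alpha$, we get $\gamma\geq\frac23$.

**2.** We bound $J$ in two ways. First, $p^2/b=p^2+p^3+p^4/b$. Lemma 4.1 and $p\geq-\frac19$ give

$$2J\le\alpha+3\beta+\int(2p_-^3+p_-^4)\,dm\le\tfrac54\alpha+3\beta.$$

With $2\alpha\le1+\beta$, this yields $16J\le5+29\beta$.

Second, $v(g-h)\geq0$ implies $S-2\omega q\le1-D$. So $2\omega q\geq D-(1-S)\geq D-\omega^2$. By Lemma 1.6 and (4.1),

$$1-D=\int p^2q\,dm\geq DJ-\tfrac14(1-\beta).$$

Eliminating $\beta$ between the two bounds gives the first inequality in

$$DJ\ \le\ \frac{D(75-58D)}{8+58D}\ \le\ \frac{99-70D}{100}\ \le\ \frac{(1-\frac58D)^2}{1-\frac{135}{256}D}. \tag{4.2}$$

The other two are equivalent to $870D^2-1159D+396\geq0$ and $550D^2-715D+256\geq0$. Both quadratics have negative discriminant.

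**3.** By (4.1),

$$\int2\omega\big(q-\tfrac\theta2p\big)^2dm=D(1-\theta)+\tfrac{\theta^2}4(1-\beta)-2\big\langle v(h-\tfrac\theta2g)^2\big\rangle\le D\big(1-\tfrac{135}{256}D\big).$$

Cauchy–Schwarz and (4.2) now give

$$\big|P(\psi-\tfrac\theta2u)\big|\le\int|p|\,\big|q-\tfrac\theta2p\big|\,dm\le1-\theta.$$

Hence $Ph-\theta\gamma=1-\theta-P(\psi-\frac\theta2u)\geq0$. ∎

## 5. Analyticity – Proof of Lemma 1.8

We apply the implicit function theorem in the space $\mathcal X$ of bounded continuous complex radial functions. By the Feynman–Kac formula and Jensen's inequality,

$$g\geq\tfrac23K1\geq\tfrac23\exp(-\|Gv\|_\infty)>0.$$

So the conditions $|\lambda-1|\le\delta$ and $|F-g|\le\delta g$ define a neighborhood of $(1,g)$ in $\mathbb C\times\mathcal X$. On it, set

$$\rho_F=\frac\lambda{2\int vF},\qquad S_F=\frac{\widehat{vF}}{\int vF},\qquad n_\lambda=1+\frac a\lambda.$$

We have $1-S_F=\int vF(1-\chi_k)\big/\int vF$, and $1-\chi_k\geq0$. For small $\delta$, this gives $|S_F-S|\le C\delta(1-S)$. Hence

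$$|n_\lambda^2-S_F-\omega^2|\le C\delta\,\omega^2$$

uniformly in $k$. Using the principal square root, the function

$$p_F=n_\lambda-\sqrt{n_\lambda^2-S_F}$$

is therefore holomorphic in $(\lambda,F)$ for each $k$, and $|p_F|\le2|S_F|/n$. It is thus uniformly bounded in $L^1\cap L^\infty$. By Cauchy's formula it is holomorphic into $L^1$, and its derivatives are bounded in $k$.

Let $U(\lambda,F)\in\mathcal X$ be the inverse Fourier transform of $p_F/\rho_F$. The equation $F+U(\lambda,F)=1$ holds at $(1,g)$. At $\lambda=1$ we have $n\widehat U-\frac12\rho_F\widehat U^2=\widehat{vF}$. So the derivative $T=\partial_FU(1,g)$ is given by

$$\omega\,\widetilde{Tw}=\widetilde{vw}-p^2\langle vw\rangle .$$

The operator $T$ is compact. Indeed, a bounded sequence $w_j$ has a subsequence converging weak-$*$ in $L^\infty$. Along it, $\widetilde{vw_j}$ converges pointwise and is bounded in $L^\infty\cap L^{s/(s-1)}$. Since $1/\omega\in L^s$, the functions $\widetilde{Tw_j}$ converge in $L^1$.

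Suppose that $w+Tw=0$. Then (1.8) with $c=0$ gives $(1-D)\langle vw\rangle=\langle vw\rangle$, so $\langle vw\rangle=0$. It follows that $\langle v|w|^2\rangle=-\int\omega^{-1}|\widetilde{vw}|^2\,dm$. Hence $vw=0$, and then $w=0$. By the Fredholm alternative, $1+T$ is invertible.

We obtain a holomorphic family of solutions $F_\lambda$. For real $\lambda$ near $1$, the function $F_\lambda$ is real by local uniqueness, and it is positive. As in [CJLL21], expand $1-\sqrt{1-t}=\sum_{j\geq1}c_jt^j$, where $c_j>0$ and $\sum c_j=1$. Then

$$p_F=\sum_{j\geq1}c_j\,S_F^{\,j}\,n_\lambda^{1-2j}$$

is the Fourier transform of a probability density. So $1-F_\lambda$ is an integrable solution of (1.1) with values in $[0,1]$. By the uniqueness theorem of [CJL20], it equals $u$, and $\rho_F=\rho(\lambda/4)$. ∎

## 6. The variance bound – Proof of Lemma 1.9

Bounding a characteristic function through a bound on the density is a classical idea; see [BCG12] and its references. Here we use it to estimate the mean and the variance of $\chi_k$ together.

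Define $L$ by $\frac{4\pi}3L^3=\frac1{2\rho}$, and put $X=|k|^2L^2/10$. On radial functions,

$$dm=\frac{20\sqrt{10}}{3\pi}\sqrt X\,dX.$$

**1.** We claim that whenever $\varepsilon\le\frac35$,

$$V\le\big(\tfrac{11}9-\varepsilon\big)\big(\varepsilon-X(1-\varepsilon)\big). \tag{6.1}$$

Let $\bar\chi(t)=1-t^2/6+t^4/120$ for $t^2\le10$, and $\bar\chi(t)=\frac16$ for $t^2\geq10$. This is a non-increasing majorant of $\sin t/t$. Put

$$w=\min\big\{1,\ X(1-\tfrac9{11}\varepsilon)^{2/3}\big\},\qquad c_0=\bar\chi(\sqrt{10w}),\qquad d=w-\tfrac5{14}w^2.$$

The ball $\{|k||x|\le\sqrt{10w}\}$ has volume $(w/X)^{3/2}/(2\rho)$. The average of $\bar\chi(|k||x|)$ over it is $1-d$, and $\chi_k\le c_0$ outside it. Using $0\le\chi_k+\frac29\le\frac{11}9$ and $\sigma\le2\rho$, we get

$$\begin{aligned}V+(1-\varepsilon-c_0)\big(\tfrac{11}9-\varepsilon\big)&=\int\sigma\,(\chi_k-c_0)\big(\chi_k+\tfrac29\big)\,dx\le\tfrac{11}9\int\sigma\,(\chi_k-c_0)_+\,dx\\&\le\tfrac{11}9(w/X)^{3/2}(1-d-c_0)\le\big(\tfrac{11}9-\varepsilon\big)(1-d-c_0).\end{aligned}$$

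Thus $V\le(\frac{11}9-\varepsilon)(\varepsilon-d)$. In particular $d\le\varepsilon<\frac9{14}$, so $w<1$. By Bernoulli's inequality,

$$\big(1-\tfrac5{14}w\big)^{11/5}\geq\big(1-\tfrac5{14}w\big)\big(1-\tfrac37w\big)\geq1-d\geq1-\varepsilon,\qquad1-\tfrac9{11}\varepsilon\geq(1-\varepsilon)^{9/11}.$$

Hence $d\geq X(1-\varepsilon)^{6/11}(1-\varepsilon)^{5/11}$, which proves (6.1).

**2.** Put $c=\frac35$ and $\delta=X/(1+X)$. Where $W\neq0$, (6.1) gives $\delta\le\varepsilon\le c$ and

$$V\le\frac{(\frac{11}9-\delta)(\varepsilon-\delta)}{1-\delta}.$$

By the arithmetic–geometric mean inequality,

$$\frac{(c-\varepsilon)(\varepsilon-\delta)}\varepsilon\le(\sqrt c-\sqrt\delta)^2,\qquad\frac{(c-\varepsilon)(\varepsilon-\delta)}{\varepsilon^2}\le\frac{(c-\delta)^2}{4c\delta}.$$

Taking the geometric mean of these two bounds,

$$WV\le\frac{\frac{11}9-\delta}{1-\delta}\cdot\frac{(c-\delta)(\sqrt c-\sqrt\delta)}{4\sqrt{c\delta}}.$$

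Substituting $\delta=ct$, we obtain

$$\int WV\,dm\le\frac{3\sqrt{10}}{5\pi}\int_0^1N(t)\,(1-t)(1-\sqrt t)\,dt,\qquad N(t)=(1-ct)^{-5/2}+\tfrac29(1-ct)^{-7/2}.$$

The Taylor coefficients of $N$ are positive, and the first three are $\frac{11}9,\frac{59}{30},\frac{441}{200}$. Since $N(1)<15.38$, the others sum to less than $10$. So $N(t)\le\frac54+2t+\frac94t^2+10t^3$ on $[0,1]$. Integrating term by term,

$$\int WV\,dm\le\frac{3\sqrt{10}}{5\pi}\Big(\frac54\cdot\frac7{30}+2\cdot\frac{11}{210}+\frac94\cdot\frac5{252}+10\cdot\frac{19}{1980}\Big)<0.604\cdot0.538<\frac13.\qquad∎$$

## 7. The algebraic inequality – Proof of Lemma 3.1

Put $\Lambda=\frac54p_+\omega$ and $\iota=\tau/38$, so that $\frac{12}{23}\cdot\frac4{81}\tau\le\iota$. Let

$$M=\Gamma_++\Lambda,\qquad M_*=\Gamma_+(1+\tau)^2+\Lambda+\iota\big(1+\tfrac\tau2\big)^2.$$

We will show that $A,B>0$ and that

$$M+\tfrac{12}{23}\tau\le A, \tag{7.1}$$

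$$\frac{M+\iota}A+\frac{M_*}B<1. \tag{7.2}$$

These imply the lemma. If $\nu Z<0$, then $\zeta$ and $\nu$ have opposite signs and $|\zeta|>(1+\frac\tau2)|\nu|$. Each of the last three squares in $Q$ is then at most $\zeta^2$, so $Q\geq B\nu^2$ by (7.1). If $\nu Z\geq0$, apply

$$(\zeta+t\nu)^2\le\Big(\frac1A+\frac{t^2}B\Big)(A\zeta^2+B\nu^2)$$

to these three squares and use (7.2).

**1. The case $p<0$.** Here $|p|\le\frac19$, $1<\tau<\frac{10}9$, $\omega>n$ and $b>1$. Therefore

$$M<0.39,\qquad M+\iota<0.42,\qquad A>\tfrac{25}{18},\qquad B>4\big(\tfrac52-\tfrac1{12}\big)>9.$$

The left side of (7.1) is less than $1$. The left side of (7.2) is at most $0.42\big(\frac{18}{25}+\frac19(\frac{19}9)^2\big)<1$.

From now on $p\geq0$. Then $0<\varepsilon\le\tau^2\le1$, and $\Lambda=\frac58(S-p^2)$. So (1.9) gives

$$M\le\tfrac38+\tfrac58S. \tag{7.3}$$

**2. Proof of (7.1).** We have

$$M+\tfrac{12}{23}\tau\le n\big(1-\tfrac58\varepsilon+\tfrac{12}{23}\tau\big),\qquad A\geq n\big(\tau^2(\tfrac52-\tau)+2(\tfrac35-\varepsilon)_+\big).$$

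Let $H(\tau)=\tau^2(\frac52-\tau)-\frac{12}{23}\tau$. The function $H(\tau)-\frac{11}8\tau^2$ has derivative $\frac94\tau-3\tau^2-\frac{12}{23}<0$. Its value at $\tau^2=\frac35$ is $-0.193\ldots>-\frac15$. Also $H$ increases on $[\sqrt{3/5},1]$. With $\varepsilon_0=\min(\varepsilon,\frac35)$, it follows that $H(\tau)\geq\frac{11}8\varepsilon_0-\frac15$. Hence

$$H(\tau)+2\big(\tfrac35-\varepsilon\big)_+\geq1-\tfrac58\varepsilon_0\geq1-\tfrac58\varepsilon,$$

which proves (7.1).

**3. The second fraction in (7.2).** We show that

$$M_*\le\frac54\Big(\frac52b+\frac\Gamma n\Big),\qquad\text{so that}\qquad B>0\quad\text{and}\quad\frac{M_*}B\le\frac{5a}{4\omega^2}. \tag{7.4}$$

The condition $S\le1$ says that $\frac1n\geq\frac{2p}{1+p^2}$. Hence

$$\tau=1-\frac pn\le\frac{1-p^2}{1+p^2}\le\frac54b.$$

It follows that $\iota(1+\frac\tau2)^2\le\frac3{40}b$. Also $\Lambda\le\frac58(1-p^2)=\frac54b-\frac58b^2$.

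If $\Gamma<0$, then $p^2<\frac2{15}$ and $b>\frac12$. Thus $M_*\le\frac{53}{40}b\le\frac{25}8b-\frac5{48}$, which gives (7.4).

If $\Gamma\geq0$, we use $2\Gamma\le1+p^2$ and $1+\tau\le2/(1+p^2)$ to get

$$\Gamma\Big((1+\tau)^2-\frac5{4n}\Big)\le\frac{2\Gamma}{1+p^2}\Big(1+\tau-\frac54p\Big)\le\Big(\frac52b-\frac14\Big)_+.$$

So (7.4) follows from

$$\big(\tfrac52b-\tfrac14\big)_++\tfrac{53}{40}b-\tfrac58b^2\le\tfrac{25}8b.$$

This holds because $\frac58b^2-\frac7{10}b+\frac14$ has negative discriminant.

**4. The first fraction in (7.2).** Put $d=1-S$. Then $n\varepsilon=a+d$ and $\omega^2-\frac54a=d+\frac34a+a^2$. Since $\tau\le1$,

$$\Big(1-\frac{5a}{4\omega^2}\Big)A\geq\tfrac32\big(d+\tfrac34a+a^2\big)+2\kappa\big(\tfrac35-\varepsilon\big)_+,\qquad\kappa:=\frac{d+\frac34a+a^2}{a+d}\cdot\frac\tau{\sqrt\varepsilon}.$$

Let $t=a/(a+d)\in(0,1]$. Then $a\geq\varepsilon t$ and $\tau^2/\varepsilon=1+t(1-\varepsilon)$. So

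$$\kappa\geq\big(1-\tfrac t4+\varepsilon t^2\big)\sqrt{1+t(1-\varepsilon)}.$$

The right side is log-concave in $\varepsilon$. It is at least $1$ at $\varepsilon=0$, and at least $1-\frac5{192}$ at $\varepsilon=\frac35$. Thus $\kappa\geq\frac{19}{20}$ whenever $\varepsilon\le\frac35$. Using $\varepsilon\le a+d$, we obtain

$$\Big(1-\frac{5a}{4\omega^2}\Big)A\geq\tfrac{57}{50}-\tfrac25d-\tfrac{31}{40}a+\tfrac32a^2\geq1.039-\tfrac25d.$$

By (7.3), $M+\iota\le1+\frac1{38}-\frac58d$, which is strictly smaller. Together with (7.4), this proves (7.2). ∎

## 8. The hard core and the shell – Proof of Corollary 1.3 and Proposition 1.4

*Proof of Corollary 1.3.* We return to the original units. Suppose that $v$ is supported in the unit ball. For $|k|\le1$ we then have $S(k)\geq\sin1>\frac12$, so (1.6) gives

$$\rho\widehat u(k)\geq\frac{S(k)}{2(1+|k|^2/4e)}\geq\frac e{1+4e}.$$

By (1.4) and Plancherel's formula,

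$$\frac{d\rho}{de}\geq\frac1{64\pi^2(1+4e)^2}.$$

Integrate this for $v=N\mathbf 1_{\{|x|\le1\}}$ and let $N\to\infty$. It follows that $\rho_{\rm hc}$ is strictly increasing.

By Theorem 1.2, $1/\rho_{\rm hc}$ is a finite pointwise limit of convex functions. It is therefore convex and continuous. Since it is strictly decreasing, its inverse $E$ is convex. Hence so is $\rho E(1/\rho)=\rho e_{\rm hc}(\rho)$. ∎

*Proof of Proposition 1.4.* By (1.7), $2u-Pu=2G(vg)-(1-G)Pu$. Thus

$$2u(0)-Pu(0)\le2(\ell+1)\exp(-\ell)-\int\frac{ap^2}n\,dm.$$

For $|k|\le1/(\ell+1)$ we have $S\geq\frac12$, so $p\geq S/(2n)\geq\frac18$. Since $v\le1$,

$$\|v\|_1\le\int vg+\int u=\frac3{2\rho},$$

and so $1/\rho\geq1$. The integral is therefore at least a positive constant times $(\ell+1)^{-5}$. For large $\ell$ it exceeds the exponential term. ∎

## References

[BCG12] S. G. Bobkov, G. P. Chistyakov and F. Götze, *Bounds for characteristic functions in terms of quantiles and entropy*, Electron. Commun. Probab. **17** (2012), no. 21.

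[BJ26] M. E. H. Bahri and I. Jauslin, *The Lee–Huang–Yang formula in the hard-core Simplified Approach to the Bose gas*, arXiv:2611.05293.

[CJL20] E. A. Carlen, I. Jauslin and E. H. Lieb, *Analysis of a simple equation for the ground state energy of the Bose gas*, Pure Appl. Anal. **2** (2020), 659–684.

[CJL21] E. A. Carlen, I. Jauslin and E. H. Lieb, *Analysis of a simple equation for the ground state of the Bose gas II: Monotonicity, convexity and condensate fraction*, SIAM J. Math. Anal. **53** (2021); arXiv:2010.13882.

[CJLL21] E. A. Carlen, I. Jauslin, E. H. Lieb and M. P. Loss, *On the convolution inequality $f\geq f\star f$*, Int. Math. Res. Not. (2021); arXiv:2002.04184.

[J23] I. Jauslin, *An Introduction to Lieb's Simplified Approach to the Bose Gas*, arXiv:2308.00290.

[Li63] E. H. Lieb, *Simplified approach to the ground-state energy of an imperfect Bose gas*, Phys. Rev. **130** (1963), 2518–2528.
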